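\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}
\DeclareMathOperator{\Av}{Av}
\newcommand{\hull}[1]{\langle #1\rangle}

\title{Ordered binary structures are permutations, up to transduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnet, Ne\v set\v ril, Ossona de Mendez, Siebertz and Thomass\'e proved that the classes of binary structures with bounded twin-width are the first-order transductions of proper permutation classes. We show that, in the presence of a linear order, the permutations can themselves be transduced from the structures they encode. It follows that every class of ordered binary structures is transduction equivalent to a permutation class, which proves a conjecture of the same authors. We also show that every class with bounded twin-width is a transduction of the class of permutations avoiding $35241$ and $42531$.
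\end{abstract}

\maketitle

\section{Introduction}

This paper is about the logical structure of classes with bounded \emph{twin-width}. This parameter was introduced by Bonnet, Kim, Thomass\'e and Watrigant~\cite{tww1}, following work of Guillemot and Marx on permutations~\cite{GM}. Informally, a binary structure has twin-width at most $d$ if its elements can be merged into a single part, two parts at a time, so that each part is always homogeneous to all but at most $d$ other parts.

Bonnet, Ne\v set\v ril, Ossona de Mendez, Siebertz and Thomass\'e~\cite{BNOST} proved that a class of binary structures has bounded twin-width if and only if it is a first-order transduction of a proper permutation class. Bonnet, Bourneuf, Geniet and Thomass\'e~\cite{BBGT} then showed that one fixed proper permutation class suffices. In both results the transduction goes in one direction. The permutation is built from a contraction sequence, and may carry information that cannot be defined in the original structure.

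It was conjectured in~\cite[Section~8]{BNOST} that this loss can be avoided for ordered graphs: each hereditary class of ordered graphs and a suitable permutation class should be transductions of each other. The conjecture was verified there for classes of unbounded twin-width, and when the underlying graphs are biclique-free or form a transduction of a class with bounded expansion. To our knowledge the general case has remained open. Our main result settles it, for all binary signatures.

\begin{thm*}
Every class $\mathscr C$ of ordered binary structures is transduction equivalent to a permutation class. This permutation class is proper if and only if $\mathscr C$ has bounded twin-width.
\end{thm*}

The precise statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:conj}. When the twin-width is bounded, the equivalence holds structure by structure, and the permutations have linear size. Every class with bounded twin-width can be ordered so that its twin-width stays bounded~\cite{tww1,tww4}, so the theorem contains the main result of~\cite{BNOST}. The order cannot be dropped: edgeless graphs do not transduce long linear orders, hence are equivalent to no permutation class.

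The proof replaces a dense structure by an equivalent sparse one, keeping only the linear order dense. An analogue is known for monadically stable classes with bounded twin-width, in which no long order is definable~\cite{GPT,DGP}.

Our second result makes the fixed class of~\cite{BBGT} explicit. Its positive part is a short deduction from the factorization theorem of that paper.

\begin{thm*}
A class of binary structures has bounded twin-width if and only if it is a transduction of $\Av(35241,42531)$. This class cannot be replaced by $\Av(\pi)$ if $\pi$ is monotone or has length at most $3$.
\end{thm*}

Thus the shortest pattern whose avoiders capture bounded twin-width has length $4$ or $5$. We do not decide between these two values.

The proof of the main result uses no contraction sequence. It passes through a class $\mathscr S$ of sparse ordered relations:
\[
\mathscr C\ \xrightleftharpoons[\text{Sections \ref{sec:tame}--\ref{sec:rec}}]{\text{Section \ref{sec:pivots}}}\ \mathscr S\ \xrightleftharpoons[\text{Section \ref{sec:main}}]{\text{Section \ref{sec:main}}}\ \mathscr P.
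\]
In an adjacency matrix we define a set $S$ of \emph{pivots}, which meets every contiguous submatrix of large rank and contains no large grid. We then prove that \emph{every} matrix whose rank is small away from such a set $S$ can be defined from $S$ and unary marks. For this, we first reduce to matrices supported on special positions called \emph{crossings}. A breadth-first search groups the crossings into definable \emph{blocks}. Each block splits into pieces that exclude a smaller grid than $S$ does, and we conclude by induction. Finally, the permutation is the set $S$ with its two lexicographic orders.

Some of these ideas have precedents. Pivots play a role similar to that of the corners of~\cite{tww1}. Using outside witnesses to shrink an excluded grid is the principle behind the delayed decompositions of~\cite{PS,BT,BBGT}. The use of star colorings, and the passage from a sparse relation to a permutation, follow~\cite{BNOST}.

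\section{Preliminaries}

\subsection{Structures and permutations}

All structures and signatures are finite. A structure is \emph{binary} if its relations have arity at most two, and \emph{ordered} if a distinguished relation $<$ is a linear order. Unary relations are called \emph{marks}. A \emph{permutation} is a set with two linear orders, and its \emph{patterns} are its induced substructures. A \emph{permutation class} is a class closed under patterns; it is \emph{proper} if it misses some permutation. We write $\Av(\pi_1,\dots,\pi_m)$ for the class of permutations with no pattern among the $\pi_i$.

\subsection{Transductions and definability}

A \emph{transduction} $\mathsf T$ takes a fixed number of copies of a structure $\mathbf A$, linking the copies of each element. It then adds a fixed number of arbitrary marks, and defines a new domain and new relations by fixed first-order formulas. The set of possible outputs is $\mathsf T(\mathbf A)$. A class $\mathscr D$ is a \emph{transduction of} $\mathscr C$ if $\mathscr D\subseteq\bigcup_{\mathbf A\in\mathscr C}\mathsf T(\mathbf A)$ for some $\mathsf T$. Two classes are \emph{transduction equivalent} if this holds in both directions. Transductions compose.

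Consider a family of pairs $(\mathbf A,\rho)$, where $\rho$ is a relation on $\mathbf A$. We say that $\rho$ is \emph{definable} in $\mathbf A$ if there is one first-order formula, using finitely many new marks, that defines $\rho$ in some marking of $\mathbf A$, for every pair in the family. The family always consists of all instances of the statement at hand, with its numerical parameters and its alphabet fixed. The word \emph{bounded} is understood in the same way. A map with boundedly many values is definable if its fibers are, and intervals are represented by their endpoints.

Definitions can be chained, and marks can store a label from a bounded set on each element. Definitions can also be made \emph{in parallel}. Suppose that a definable equivalence relation is given on part of the domain, and that one formula defines a relation on each class, using that class as a predicate and marks on that class only. Then all these relations are definable at once: take the union of the markings, and restrict the marks in the formula to the class in question.

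We use the following result of Colcombet.

\begin{thm}[\cite{Col}]\label{thm:col}
Fix a monadic second-order formula $\varphi(x,y)$. On marked rooted trees in which each node has at most two children, the relation given by $\varphi$ is definable, in the above sense, from the ancestor order.
\end{thm}

\subsection{Matrices and twin-width}

Let $R$ and $C$ be disjoint linearly ordered sets, of \emph{rows} and \emph{columns}. Both are called \emph{lines}. For a set $X$ of lines of one kind, $\hull X$ is the smallest interval containing $X$. A \emph{matrix} is a map $M\colon R\times C\to\Gamma$, where $\Gamma$ is a finite alphabet, and $M[X,Y]$ is its restriction to $X\times Y$. A \emph{rectangle} is the product of a row interval and a column interval. Ranks and spans are taken over $\mathbb F_2$.

The elements of a set $S\subseteq R\times C$ are called \emph{points}, and a rectangle is \emph{$S$-free} if it contains no point. We also view $S$ as a bipartite graph and as a $0,1$-matrix. An \emph{$(a,b)$-grid} of $S$ consists of $a$ disjoint nonempty row intervals and $b$ disjoint nonempty column intervals such that each of the $ab$ products, called \emph{cells}, contains a point. We allow $a=0$ or $b=0$. For instance, $S$ has no $(a,0)$-grid exactly when $|R|<a$. A \emph{rank-$k$ grid} of a $0,1$-matrix consists of $k$ disjoint row intervals and $k$ disjoint column intervals such that every cell has rank at least $k$.

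Twin-width enters only through the next three statements.

\begin{thm}[\cite{tww1}]\label{thm:tww1}
Proper permutation classes have bounded twin-width. If a class of binary structures has bounded twin-width, then so does every class of binary structures that is a transduction of it.
\end{thm}

\begin{thm}[\cite{tww4}]\label{thm:tww4}
Let $\mathscr C$ be a class of ordered binary structures.
\begin{enumerate}
\item If $\mathscr C$ has bounded twin-width, then for some $k$ no adjacency matrix of a binary relation of a member of $\mathscr C$, ordered by $<$, has a rank-$k$ grid.
\item Otherwise, the class of all graphs is a transduction of $\mathscr C$.
\end{enumerate}
\end{thm}

The second item is stated in~\cite{tww4} for hereditary classes. This is no restriction, as the hereditary closure of $\mathscr C$ is a transduction of $\mathscr C$.

\begin{lem}\label{lem:sparse}
For every $k$ there is $c$ such that, if $F\subseteq R\times C$ has no $(k,k)$-grid, then some injection $F\to(R\cup C)\times[c]$ is definable in $(R\cup C,<,F)$. Hence every labeling of $F$ with boundedly many labels is definable, and a transduction can create one element for each point of $F$, linked to its row and its column.
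\end{lem}

\begin{proof}
These bipartite graphs have bounded twin-width by the grid theorem of~\cite{tww1}, and they are $K_{k,k}$-free. So they have bounded expansion~\cite{tww2}, and therefore bounded star chromatic number~\cite{NO}. That is, $F$ has a proper coloring $\gamma$ with a bounded number $c$ of colors in which any two color classes induce a star forest. Every edge then has an end $u$ such that its other end $v$ is the only neighbor of $u$ of color $\gamma(v)$. Send the edge to $(u,\gamma(v))$, and record by marks both $\gamma$ and the image of this map.
\end{proof}

\section{Pivots}\label{sec:pivots}

In this section we extract a sparse set from a $0,1$-matrix $M$. Fix $k\ge2$.

\begin{defi}[cores and pivots]
A \emph{core} is an inclusion-minimal rectangle of rank at least $k$. Let $[u,i]\times[v,v']$ be a core. Its rank is exactly $k$, and its last row is not spanned by the others. Let $j\in[v,v']$ be least such that, on the columns $[v,j]$, row $i$ is not spanned by the rows $[u,i)$. The position $(i,j)$ is the \emph{pivot} of the core.
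\end{defi}

Only ranks up to $k$ are involved, and these are expressed by the existence of nonsingular submatrices of bounded size. So the set of pivots is defined in $M$ by a formula without marks. With the above notation, the following hold.
\begin{itemize}
\item[(P1)] Some sum of rows in $[u,i]$ vanishes on $[v,j)$ and equals $1$ at $j$.
\item[(P2)] Column $j$ is spanned by the columns $[v,j)$ on the rows $[u,i)$, but not on the rows $[u,i]$.
\item[(P3)] Some sum of rows in $[u,i]$ vanishes on $(v,v']$ and equals $1$ at $v$.
\end{itemize}
Property (P1) follows from the choice of $j$, and (P3) holds because deleting column $v$ lowers the rank of the core. For (P2), let $d$ be the rank of $[u,i)\times[v,j)$. By the choice of $j$, the rectangle $[u,i]\times[v,j)$ also has rank $d$. The rank of $[u,i]\times[v,j]$ is thus at most $d+1$, and it exceeds the rank of $[u,i)\times[v,j]$. These two ranks are therefore $d+1$ and $d$, which is (P2).

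\begin{lem}\label{lem:pivots}
Let $S$ be the set of pivots of $M$. Every $S$-free rectangle has rank less than $k$. If $M$ has no rank-$k$ grid, then $S$ is $K_{t,t}$-free for $t=k(k^4+k^3+1)$.
\end{lem}

\begin{proof}
A rectangle of rank at least $k$ contains a core, hence a pivot. For the second statement, we first bound the overlap of the cores with pivots in one column.

\begin{claim}\label{cl:short}
For every row $c$ and column $j$, there are at most $k(k+1)$ rows $i$ such that $(i,j)$ is the pivot of a core meeting row $c$.
\end{claim}

\begin{claimproof}
Consider such rows $i_1<\dots<i_m$. Let $u_s$ and $v_s$ be the first row and the first column of the $s$th core, so that $u_s\le c\le i_s$. By the Erd\H os--Szekeres theorem, it suffices to show that $m\le k$ if $(v_s)$ is non-increasing, and that $m\le k+1$ if it is increasing.

Suppose $v_1\ge\dots\ge v_m$. Row $i_s$ is not spanned by the rows $i_1,\dots,i_{s-1}$ on $[v_s,j]$, hence not on $[v_m,j]$. So these $m$ rows are independent within the last core, and $m\le k$.

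Suppose $v_1<\dots<v_m$. By (P2), adding some columns of $[v_s,j)$ to column $j$ gives a vector $\mu_s$ that vanishes on $[u_s,i_s)$. For $s\ge2$, property (P2) of the previous core shows that $\mu_s$ does not vanish on all of $[u_{s-1},i_{s-1}]$. So $\mu_s(w_s)=1$ for some row $w_s$ with $u_{s-1}\le w_s<u_s$. In particular $(u_s)$ is increasing. For $s<s'$ we have $u_s\le w_{s'}<c$, hence $\mu_s(w_{s'})=0$. Thus $\mu_2,\dots,\mu_m$ are independent on the rows $[u_1,c]$. They are sums of columns in $[v_1,j]$, so the first core has rank at least $m-1$.
\end{claimproof}

Assume that $S$ contains a $K_{t,t}$, and choose a core for each of its points. Split its rows into $k$ consecutive groups of size $k^4+k^3+1$, and split $k^3$ of its columns into $k$ consecutive groups of size $k^2$. Let $X$ be a row group and $Y$ a column group, and put $I=\hull X$ and $J=\hull Y$. We show that $I\times J$ has rank at least $k$, which yields a rank-$k$ grid.

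Apply Claim~\ref{cl:short} with $c=\min I$ to each column of $Y$. As $|X|>k^2\cdot k(k+1)$, there is $i\in X$ such that none of the cores chosen for the points $(i,y)$, $y\in Y$, meets row $c$. The rows of these cores lie in $I$. If the columns of one of them lie in $J$, we are done, so assume otherwise.

Let $v_y$ be the first column of the core of $(i,y)$, and let $z_y=\max(v_y,\min J)$. Suppose that $k$ columns $y$ share the same value $z_y=z$. For each of them, (P1) gives a sum of rows of $I$ that vanishes on $[z,y)$ and equals $1$ at $y$. These $k$ vectors are independent on $J$. In the remaining case $z_y$ takes more than $k$ values, so $k$ of the cores start at distinct columns of $J$. They must end after $J$, and the $k$ vectors given by (P3) are independent on $J$.
\end{proof}

The next lemma will turn the absence of bicliques into the absence of grids.

\begin{lem}\label{lem:nogrid}
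If $S$ is $K_{t,t}$-free and has no rank-$h$ grid, then it has no $(hN,hN)$-grid, where $N=2^ht$.
\end{lem}

\begin{proof}
Otherwise, merge consecutive intervals to get an $(h,h)$-grid whose cells all contain $(N,N)$-grids. One cell has rank less than $h$, hence at most $2^h$ distinct rows. In each of its $N$ row intervals, the rows together have points in $N$ column intervals, so one of them has at least $t$ points in the cell. Among the $N$ rows so obtained, $t$ are equal on the cell. They give a $K_{t,t}$.
\end{proof}

\section{Tame matrices and crossings}\label{sec:tame}

In this section and the next two, $S$ is an arbitrary subset of $R\times C$. Unless stated otherwise, definability refers to the structure $\mathbf S=(R\cup C,<,S)$.

\begin{defi}[tame matrix]
Let $P\subseteq R$ and $Q\subseteq C$. A matrix $M\colon P\times Q\to\Gamma$ is \emph{$r$-tame over $S$} if $M[P\cap I,Q\cap J]$ has at most $r$ distinct rows for every $S$-free rectangle $I\times J$. It is \emph{tame} if $r$ and $|\Gamma|$ are bounded.
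\end{defi}

A matrix with $r$ distinct rows has at most $|\Gamma|^r$ distinct columns, so tameness is invariant under transposition. An entrywise function of two tame matrices is tame.

Let $M\colon R\times C\to\Gamma$ be $r$-tame. For a row interval $U$, let $H(U)$ be the smallest column interval containing the columns of all points in the rows of $U$. Two rows of $U$ are \emph{$U$-equivalent} if they agree in $M$ outside $H(U)$. By tameness there are at most $r^2$ classes.

\begin{lem}\label{lem:equiv}
The relation ``$u$ and $u'$ are $U$-equivalent'' is definable, with $U$ as an argument.
\end{lem}

\begin{proof}
By symmetry, it suffices to define agreement to the left of $H(U)$, which we read as agreement on all columns if $H(U)$ is empty. Let $f(u)$ be the first column in which row $u$ has a point, and $\infty$ if there is none. Order the rows by $f$, breaking ties by $<$, and call this order $\lhd$. Let $T(w)$ be the maximal row interval containing $w$ in which $w$ is $\lhd$-least. The definable relation $u\in T(w)$ says that $w$ is an ancestor of $u$ in the Cartesian tree of $\lhd$. The root of this tree is the $\lhd$-least row, and its subtrees are built recursively from the rows before and after the root.

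The rectangle $T(w)\times\{j:j<f(w)\}$ is $S$-free. Number its at most $r$ distinct rows, and call the number given to $u\in T(w)$ the \emph{type of $u$ at $w$}. If $w'$ is the parent of $w$, then $f(w')\le f(w)$, so the type at $w$ determines the type at $w'$. Store on $w$ this transition map and the type of $w$ at $w$. The type of $u$ at an ancestor $w$ is obtained by composing transitions along the path from $u$ to $w$. This is expressible in monadic second-order logic, hence definable by Theorem~\ref{thm:col}.

Finally, let $w$ be the $\lhd$-least row of $U$. Then $U\subseteq T(w)$, and two rows of $U$ agree to the left of $H(U)$ exactly when they have the same type at $w$.
\end{proof}

\begin{defi}[spans and crossings]
A line is \emph{occupied} if it contains a point. For an occupied line $v$, let $v^+$ be the next occupied line of the same kind, or $v$ itself if there is none. The \emph{span} $K(v)$ is the smallest interval containing all neighbors of $v$ and of $v^+$ in the graph $S$. Unoccupied lines have empty span. A position $(i,j)$ is a \emph{crossing} if $j\in K(i)$ and $i\in K(j)$.
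\end{defi}

We distinguish a letter $0$ in each alphabet. In an alphabet of tuples, it is the all-zero tuple.

\begin{lem}\label{lem:cross}
For every tame matrix $M$ on $R\times C$ there is a tame matrix $M^*$ on $R\times C$, equal to $0$ outside the crossings, such that $M$ is definable in $(\mathbf S,M^*)$.
\end{lem}

\begin{proof}
Let $M$ be $r$-tame. Say that row $i$ is \emph{active at} column $j$ if $j\in K(i)$. A \emph{slab at $j$} is a maximal interval of rows that are not active at $j$. If $u$ is an occupied row of such a slab $U$, then the points of $u$ and $u^+$ all lie strictly on one side of $j$. Hence all points of $U$ lie on one side of $j$, and $j\notin H(U)$.

Let $L(U,j)$ list the entries $M(u,j)$, where $u$ ranges in increasing order over the first rows of the $U$-equivalence classes. Pad this list with zeros to length $r^2$. Define
\[
M'(i,j)=\begin{cases}\bigl(M(i,j),L(U,j)\bigr)&\text{if $i$ is active at $j$,}\\ 0&\text{otherwise,}\end{cases}
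\]
where $U$ is the slab at $j$ that starts just after $i$, and $U=\emptyset$ if there is no such slab.

\begin{claim}\label{cl:derive}
The matrix $M$ is definable in $(\mathbf S,M')$. Both $M'$ and the indicator matrix of the relation $j\in K(i)$ are tame.
\end{claim}

\begin{claimproof}
If $u$ is active at $j$, then $M(u,j)$ is part of $M'(u,j)$. Otherwise $u$ lies in a slab $U$ at $j$. As $j\notin H(U)$, the entry $M(u,j)$ appears in $L(U,j)$, at an index that is definable by Lemma~\ref{lem:equiv}. This list is read from $M'$ at the row preceding $U$. If $U$ starts at the first row, we store the list on column $j$ instead.

Let $I\times J$ be $S$-free. If $I$ has no occupied row, both matrices vanish on $I\times J$. Otherwise, let $z$ be the last occupied row of $I$. For every other occupied row $i\in I$ we have $i^+\in I$, so the endpoints of $K(i)$ are outside $J$. Thus each row of $I\setminus\{z\}$ is active either at all columns of $J$, in which case we call it \emph{full}, or at none. So the indicator matrix has at most three distinct rows on $I\times J$.

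For a full row $i$ other than the last full row, the slab after $i$ is the same at all $j\in J$, and it lies in $I$. So row $i$ of $M'[I,J]$ is determined by a list of at most $r^2+1$ rows of $M[I,J]$. All remaining rows vanish on $J$, except possibly $z$ and the last full row. Hence $M'[I,J]$ has boundedly many distinct rows.
\end{claimproof}

Apply the same construction to $M'$, with rows and columns exchanged. We get a tame matrix $M''$ from which $M'$, and hence $M$, is definable. It vanishes unless $i\in K(j)$. Let $M^*(i,j)=M''(i,j)$ if $j\in K(i)$, and $M^*(i,j)=0$ otherwise. Then $M^*$ vanishes outside the crossings, and it is tame by Claim~\ref{cl:derive}.

It remains to recover $M''(i,j)$ when $i\in K(j)$ and $j\notin K(i)$. Apart from padding, this tuple consists of entries $M'(i,j')$, where $j'$ is $j$ or lies in the column slab $V$ at $i$ that starts just after $j$. If $V$ misses $K(i)$, all these entries are $0$. If $V$ meets $K(i)$, then $\min K(i)\in V$, because $j\notin K(i)$. For each $i$ this happens for at most one $j$, and we store the corresponding entry on row $i$.
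\end{proof}

\section{Blocks}\label{sec:blocks}

We now group the crossings into pieces suited to induction.

\begin{defi}[block]
A \emph{block} is a pair $(P,Q)$ of nonempty sets of rows and columns such that $Q$ has a partition $J_1<\dots<J_m$ with the following properties.
\begin{itemize}
\item[(B1)] For every $s$ and all $p<p'$ in $P$, some row in $[p,p']$ has a point outside $\hull{J_s}$.
\item[(B2)] For all but at most one $s<m$, some column in $[\min J_s,\min J_{s+1}]$ has a point outside $\hull P$.
\end{itemize}
Here intervals are taken in $R$ and $C$. A \emph{transposed block} is defined by exchanging rows and columns. A family of such pairs is \emph{separated} if the sets $P\cup Q$ are pairwise disjoint and are the classes of a definable equivalence relation on their union.
\end{defi}

\begin{lem}\label{lem:blocks}
There are two separated families of blocks and two separated families of transposed blocks such that every crossing lies in $P\times Q$ for a member $(P,Q)$ of one of them.
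\end{lem}

\begin{proof}
Let $D$ be the directed graph on the occupied lines with an arc from $v$ to $w$ whenever $w\in K(v)$. The crossings are its cycles of length two. Let $N_s(v)$ be the set of ends of walks of length $s$ from $v$.

\begin{claim}
Each $N_s(v)$ is an interval among the occupied rows or among the occupied columns, and $v\in N_2(v)$. The partition of $D$ into strong components is definable.
\end{claim}

\begin{claimproof}
The intervals $N_1(w)$ and $N_1(w^+)$ intersect, as both contain the neighbors of $w^+$. So the out-neighborhood of an interval is an interval, which gives the first statement by induction. Every point of $S$ is a crossing, so $v\in N_2(v)$ and $N_s(v)\subseteq N_{s+2}(v)$. The set reachable from $v$ is therefore the union of an interval of occupied rows and an interval of occupied columns. Hence $w$ is reachable from $v$ if and only if it belongs to every such union that contains $v$ and is closed under arcs. This is a first-order condition.
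\end{claimproof}

Choose a root in each strong component $X$. The \emph{level} $\ell(v)$ of $v\in X$ is the length of a shortest directed path from $v$ to the root. Such a path stays in $X$. As $D$ is bipartite, the levels of the rows of $X$ have one parity and those of its columns have the other. Moreover,
\begin{equation}\label{eq:level}
\min\{\ell(w):w\in N_s(v)\cap X\}=\ell(v)-s\qquad\text{whenever }s\le\ell(v).
\end{equation}
The two lines of a crossing $(p,q)$ lie in one component, and their levels differ by one. By symmetry, it suffices to cover the crossings with $\ell(q)=\ell(p)+1$ by two separated families of blocks.

Put two rows of $X$ in the same \emph{group} if they have the same level and no row of $X$ of smaller level lies between them. For a row $p\in X$, let $W(p)=N_2(p)\cap X$. This is an interval among the rows of $X$, and it contains $p$. If $\ell(p)\ge4$, call $p$ \emph{upper} if $W(p)$ contains a row of level $\ell(p)-2$ before $p$, and \emph{lower} otherwise. By~\eqref{eq:level}, in the latter case $W(p)$ contains such a row after $p$. Rows of level at most $3$ are declared upper. A \emph{half-group} consists of all upper rows, or of all lower rows, of one group.

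\begin{claim}\label{cl:half}
The partition into half-groups is definable.
\end{claim}

\begin{claimproof}
Store $\min(\ell,4)$ and $\ell\bmod6$ on each occupied line, and mark the upper rows. Groups of level at most $3$ are then defined directly.

Let $p$ be an upper row of level $t\ge4$ in a component $X$. Let $\alpha(p)$ be the last row of $X$ before $p$ with level less than $t$. It lies in $W(p)$, so its level is $t-2$. Consequently, two upper rows of level at least $4$ are in the same group if and only if they have the same image under $\alpha$. We show that $\alpha(p)$ is the last row $e<p$ of $X$ satisfying the definable condition
\[
\ell(e)\equiv t-2\pmod 6\qquad\text{and}\qquad W(e)\not\subseteq W(p).
\]
The row $\alpha(p)$ satisfies it, since by~\eqref{eq:level} the set $W(\alpha(p))$ contains a row of level $t-4$ and $W(p)$ does not. Now let $e\in X$ lie strictly between $\alpha(p)$ and $p$, with $\ell(e)\equiv t-2\pmod6$. Then $\ell(e)\ge t$, hence $\ell(e)\ge t+4$. All rows of $W(e)$ thus have level at least $t+2$. So the interval $W(e)$ contains neither $\alpha(p)$ nor $p$. It lies between them, and is contained in $W(p)$.

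Lower rows are treated in the same way, with the order reversed.
\end{claimproof}

For a half-group $P$ of level $t$ in $X$, let $Q(P)$ be the set of columns of level $t+1$ that form a crossing with a row of $P$. It is definable from $P$, using the levels modulo $6$. Discard $P$ if $Q(P)$ is empty. The pairs $(P,Q(P))$ cover the required crossings.

Suppose that a column $q$ of level $t+1$ forms crossings with two rows of level $t$. Both lie in the interval $K(q)$, which by~\eqref{eq:level} contains no row of $X$ of smaller level. So they are in the same group. With Claim~\ref{cl:half}, this shows that the upper half-groups give one separated family and the lower half-groups give another.

We finally check that $(P,Q(P))$ is a block. If $t=0$, then $|P|=1$ and we take $m=1$. Otherwise, cut $Q(P)$ into nonempty parts $J_1<\dots<J_m$ at the columns of $X$ of level at most $t-1$.

Let $p<p'$ be in $P$. By~\eqref{eq:level}, $K(p)$ contains a column of $X$ of level $t-1$, and this column is in no $\hull{J_s}$. So for each $s$, one of the rows $p$ and $p^+$ has a point outside $\hull{J_s}$. As $p^+\le p'$, this proves (B1).

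Between $J_s$ and $J_{s+1}$ there is a column $q\in X$ of level at most $t-1$. For all but at most one $s$, it is not the root. Then $K(q)$ contains a row of $X$ of level at most $t-2$. This row is outside $\hull P$, because $P$ lies in a group. So $q$ or $q^+$ has a point outside $\hull P$. As $q^+\le\min J_{s+1}$, this proves (B2).
\end{proof}

\section{From a sparse set to a tame matrix}\label{sec:rec}

\begin{thm}\label{thm:rec}
Fix $a,b\ge0$, $r\ge1$ and a finite alphabet $\Gamma$. If $S\subseteq R\times C$ has no $(a,b)$-grid, then every matrix $M\colon R\times C\to\Gamma$ that is $r$-tame over $S$ is definable in $(R\cup C,<,S)$.
\end{thm}

\begin{proof}
We use induction on $a+b$, for all $r$ and $\Gamma$ at once. If $b=0$, there are fewer than $a$ rows, and we store on each column its content. The case $a=0$ is symmetric. Let $a,b\ge1$. The induction hypothesis is used only in the following claim.

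\begin{claim}\label{cl:drop}
Let $N$ be a matrix on $P\times Q$ that is tame over $S$. Suppose that, for all but at most one pair of consecutive rows $p<p'$ of $P$, some row in $[p,p']$ has a point outside $\hull Q$. Then $N$ is definable in $(\mathbf S,P,Q)$ with marks on $P\cup Q$ only. The same holds with rows and columns exchanged.
\end{claim}

\begin{claimproof}
Store on $Q$ the content of the last row of $P$ and of the first row of the exceptional pair. Every other $p\in P$ has a \emph{witness}: a point outside $\hull Q$ in the rows $[p,p']$, where $p'$ follows $p$ in $P$. Color $p$ by the parity of its position in $P$ and by the side of $\hull Q$ on which its witness lies. It suffices to define $N[P',Q]$ for each of the four color classes $P'$.

The \emph{strip} of $p\in P'$ is the interval of $R$ that starts at $p$ and stops just before the next row of $P'$. The last strip runs to the end of $R$. By the parity condition, the strip of $p$ contains the row of its witness. Define the strips of the columns of $Q$ in the same way, except that the last is a singleton; they partition $\hull Q$. Let $S'\subseteq P'\times Q$ consist of the pairs for which the product of the two strips meets $S$. This set is definable.

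If $P_1\times Q_1$ is an $S'$-free rectangle of $P'\times Q$, then $\hull{P_1}\times\hull{Q_1}$ is $S$-free. So $N[P',Q]$ is tame over $S'$. Suppose that $S'$ has an $(a,b-1)$-grid. Replacing lines by their strips gives an $(a,b-1)$-grid of $S$ with all columns in $\hull Q$. Each of its row intervals contains a witness, and all witnesses lie on the same side of $\hull Q$. Adding that side as a column interval gives an $(a,b)$-grid of $S$, a contradiction. So the induction hypothesis applies to $S'$ and $N[P',Q]$. The transposed statement uses $(a-1,b)$ instead.
\end{claimproof}

\begin{claim}\label{cl:block}
Let $N$ be a tame matrix on $R\times C$, and let $(P,Q)$ be a block or a transposed block. Then $N[P,Q]$ is definable in $(\mathbf S,P,Q)$ with marks on $P\cup Q$ only.
\end{claim}

\begin{claimproof}
By symmetry, let $(P,Q)$ be a block, with partition $J_1<\dots<J_m$, and let $N$ be $d$-tame. Put $q_s=\min J_s$. Marking $Q_0=\{q_1,\dots,q_m\}$ makes the partition definable.

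For each $s$, divide $P$ into \emph{$s$-segments} by cutting between consecutive rows $p<p'$ whenever $[p,p']\times\hull{J_s}$ meets $S$. Let $P_s$ be the set of first rows of the $s$-segments. For an $s$-segment $G$, either $|G|=1$ or $\hull G\times\hull{J_s}$ is $S$-free. Hence $N[G,J_s]$ has at most $d$ distinct rows, which we number. Define matrices $B$ on $P\times Q_0$ and $E_s$ on $P_s\times J_s$ as follows:
\begin{itemize}
\item $B(p,q_s)$ is the number of row $p$ in its $s$-segment;
\item $E_s(g,q)$ lists the entries in column $q$ of the numbered rows of the $s$-segment starting at $g$, padded with zeros to length $d$.
\end{itemize}
For $p\in P$ and $q\in J_s$, the entry $N(p,q)$ is coordinate $B(p,q_s)$ of $E_s(g,q)$, where $g$ is the last row of $P_s$ with $g\le p$. So it suffices to define $B$ and all the $E_s$.

These matrices are tame over $S$. Indeed, let $I\times J$ be $S$-free. If $q_s\in J$ is not the last column of $Q_0\cap J$, then $\hull{J_s}\subseteq J$, so $P\cap I$ lies in one $s$-segment. Two rows of $P\cap I$ that are equal in $N[I,J]$ therefore agree in $B$ at all such columns. Counting the last column too, $B$ has at most $d^2$ distinct rows on $I\times J$. Similarly, if $g\in P_s\cap I$ is not the last row of $P_s\cap I$, then its segment lies in $I$. Row $g$ of $E_s$ is then determined on $J$ by a list of at most $d$ rows of $N[I,J]$. So $E_s$ has at most $(d+1)^d+1$ distinct rows on $I\times J$.

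By (B2) and the transposed form of Claim~\ref{cl:drop}, $B$ is definable with marks on $P\cup Q_0$. By (B1) and Claim~\ref{cl:drop}, each $E_s$ is definable with marks on $P_s\cup J_s$, by formulas independent of $s$. The sets $J_s$ are disjoint, so their marks do not conflict. The sets $P_s$ may overlap, and their marks amount to a labeling of the definable set
\[
F=\{(g,q_s):s\in[m],\ g\in P_s\}\subseteq P\times Q_0 .
\]
By Lemma~\ref{lem:sparse}, this labeling is definable with marks on $P\cup Q_0$, provided that $F$ has no $(2a,b)$-grid.

Suppose that it has one, with row intervals $I_1<\dots<I_{2a}$. The intervals $I'_h=[\max I_{2h-1},\max I_{2h}]$ of $R$, for $h\in[a]$, are disjoint. If $(g,q_s)\in F$ and $g\in I_{2h}$, then $I'_h$ contains $g$ and its predecessor in $P$. As there is a cut between these two rows, $I'_h\times\hull{J_s}$ meets $S$. Replacing each column interval $\{q_s,\dots,q_{s'}\}$ by $\hull{J_s\cup\dots\cup J_{s'}}$ now gives an $(a,b)$-grid of $S$, a contradiction.
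\end{claimproof}

Let $M^*$ be given by Lemma~\ref{lem:cross}. Apply Claim~\ref{cl:block} to $M^*$ in parallel on each of the four separated families of Lemma~\ref{lem:blocks}. This defines $M^*$ at every crossing. The crossings are definable and $M^*$ vanishes elsewhere, so $M^*$ is definable. Hence so is $M$.
\end{proof}

\section{Permutations and the main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\mathscr C$ be a class of ordered binary structures with bounded twin-width. There are transductions $\mathsf T_1,\mathsf T_2$, an integer $c$, and a permutation $\sigma(\mathbf A)$ for each $\mathbf A\in\mathscr C$, such that
\[
\sigma(\mathbf A)\in\mathsf T_1(\mathbf A),\qquad \mathbf A\in\mathsf T_2(\sigma(\mathbf A)),\qquad |A|\le|\sigma(\mathbf A)|\le c\,|A|.
\]
The closure of $\mathscr P=\{\sigma(\mathbf A):\mathbf A\in\mathscr C\}$ under patterns is a proper permutation class that is transduction equivalent to $\mathscr C$.
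\end{thm}

In the terminology of~\cite{BNOST}, $(\mathsf T_1,\mathsf T_2)$ is a transduction pairing of $\mathscr C$ and $\mathscr P$.

\begin{proof}
Take $k\ge2$ as in Theorem~\ref{thm:tww4}. For $\mathbf A\in\mathscr C$ with domain $A$, let $R$ and $C$ be two copies of $(A,<)$. Let $S_{\mathbf A}$ consist of the diagonal and of the pivots of the adjacency matrices of all binary relations of $\mathbf A$. By Lemma~\ref{lem:pivots}, each of these matrices is $2^k$-tame over $S_{\mathbf A}$. By the same lemma and the bipartite Ramsey theorem, $S_{\mathbf A}$ is $K_{t,t}$-free for some $t$ depending only on $\mathscr C$.

The class $\mathscr S$ of the structures $(A,<,S_{\mathbf A})$ is a transduction of $\mathscr C$, so it has bounded twin-width. By Theorem~\ref{thm:tww4} and Lemma~\ref{lem:nogrid}, there is $a$ such that no $S_{\mathbf A}$ has an $(a,a)$-grid. Theorem~\ref{thm:rec} then provides one transduction that recovers the binary relations of $\mathbf A$ from $(A,<,S_{\mathbf A})$. The unary relations are restored by marks.

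Let $\sigma(\mathbf A)=(S_{\mathbf A},<_1,<_2)$, where $<_1$ compares points by row and then by column, and $<_2$ compares them by column and then by row. By Lemma~\ref{lem:sparse}, this permutation has linear size and is obtained from $(A,<,S_{\mathbf A})$ by a fixed transduction. This gives $\mathsf T_1$.

Conversely, mark in $\sigma(\mathbf A)$ the diagonal points, the first point of each row, and the first point of each column. Rows are intervals of $<_1$ and columns are intervals of $<_2$, so the relations ``same row'' and ``same column'' become definable. Identify $u\in A$ with the point $(u,u)$. Then $<$ is the restriction of $<_1$. Moreover, $(u,v)\in S_{\mathbf A}$ if and only if some point shares its row with $(u,u)$ and its column with $(v,v)$. This recovers $(A,<,S_{\mathbf A})$, hence $\mathbf A$, and gives $\mathsf T_2$.

Taking patterns is a transduction. So the closure of $\mathscr P$ is transduction equivalent to $\mathscr C$, and has bounded twin-width. The decoding in the previous paragraph works for any relation containing the diagonal. Hence the class of all permutations transduces all graphs, and has unbounded twin-width. The closure of $\mathscr P$ is therefore proper.
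\end{proof}

\begin{cor}\label{cor:conj}
Every class $\mathscr C$ of ordered binary structures is transduction equivalent to a permutation class, which is proper if and only if $\mathscr C$ has bounded twin-width.
\end{cor}

\begin{proof}
If $\mathscr C$ has bounded twin-width, use Theorem~\ref{thm:main}. Otherwise $\mathscr C$ transduces all graphs by Theorem~\ref{thm:tww4}, as does the class of all permutations. Graphs transduce all structures of any fixed binary signature, by encoding each related pair as a marked path of length three. So $\mathscr C$ is equivalent to the class of all permutations. The last assertion follows from Theorem~\ref{thm:tww1}.
\end{proof}

\section{Universal permutation classes}

Call a permutation class \emph{universal} if every class of binary structures with bounded twin-width is a transduction of it. By Theorem~\ref{thm:tww1}, the binary transductions of a proper universal class are exactly the classes with bounded twin-width. The \emph{separable} permutations form the class $\Av(2413,3142)$, which is closed under direct sums. We use the following factorization theorem.

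\begin{thm}[{\cite[Theorem 1.1]{BBGT}}]\label{thm:factor}
For every proper permutation class there is $k$ such that each of its members $(X,<_1,<_2)$ admits linear orders $\prec_0,\dots,\prec_k$ on $X$, the first being $<_1$ and the last $<_2$, for which every $(X,\prec_{s-1},\prec_s)$ is separable.
\end{thm}

\begin{thm}\label{thm:univ}
The class $\Av(35241,42531)$ is universal. If $\pi$ is monotone or has length at most $3$, then $\Av(\pi)$ is not universal.
\end{thm}

\begin{proof}
For the first statement it suffices, by~\cite{BNOST}, to transduce every proper permutation class. We lay out the path systems of~\cite{BBGT} along a staircase, a shape also used in~\cite{JOP}. Take orders as in Theorem~\ref{thm:factor}, and let $n=|X|$. If $x$ is the $i$th element of $\prec_s$, put $h_s(x)=2(sn+i)$. Let $\tau$ be the permutation formed, with the two coordinate orders, by the points
\[
a_s(x)=\bigl(h_{s-1}(x),h_s(x)\bigr)\quad(1\le s\le k),\qquad
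b_s(x)=\bigl(h_s(x)+1,h_s(x)+1\bigr)\quad(1\le s<k),
\]
where $x$ ranges over $X$. The point $b_s(x)$ is the successor of $a_s(x)$ in the second order, and the successor of $a_{s+1}(x)$ in the first. After marking the points $a_1(x)$, the map $a_1(x)\mapsto a_k(x)$ is therefore definable. The first order on the points $a_1(x)$ is $\prec_0$, and the second order on the points $a_k(x)$ is $\prec_k$. So a transduction depending only on $k$ recovers $(X,<_1,<_2)$ from $\tau$.

All points lie on or above the diagonal, so none lies below and to the right of a point $b_s(x)$. In an occurrence of $35241$ or $42531$, the last point lies below and to the right of the other four. These four are thus of the form $a_s(x)$, and they form $2413$ or $3142$. This is impossible, since the points $a_s(x)$ form a direct sum of separable permutations. Hence $\tau\in\Av(35241,42531)$.

We turn to the second statement. Reversing or exchanging the two orders preserves universality, so we may assume that $\pi$ is $231$ or is decreasing. Graph classes transduced from $\Av(231)$ have bounded clique-width~\cite[Proposition~8.1]{BNOST}. They miss some planar grids, which have bounded twin-width~\cite{tww1}.

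For decreasing $\pi$ we use a quantifier elimination due to Simon~\cite{Sim}, whose short proof we include. A binary relation $\rho$ on a linear order is \emph{monotone} if $x'\le x$, $\rho(x,y)$ and $y\le y'$ imply $\rho(x',y')$.

\begin{claim}\label{cl:qe}
On a class of marked linear orders with monotone relations, every formula is equivalent to a Boolean combination of formulas with at most one free variable and of formulas defining monotone relations.
\end{claim}

\begin{claimproof}
If $\rho(x,y)$ is monotone, so is $\neg\rho(y,x)$, and equality is expressed by $\le$. It thus suffices to treat a formula
\[
\exists z\,\Bigl(\theta(z)\wedge\bigwedge_i\rho_i(x_i,z)\wedge\bigwedge_j\rho'_j(z,y_j)\Bigr)
\]
with all $\rho_i$ and $\rho'_j$ monotone. Adding the full relation, we may assume that both conjunctions are nonempty. The conditions $\rho_i(x_i,z)$ define nested final segments, and the conditions $\rho'_j(z,y_j)$ define nested initial segments. So the formula is the conjunction, over all $i$ and $j$, of the formulas $\exists z\,(\theta(z)\wedge\rho_i(x_i,z)\wedge\rho'_j(z,y_j))$. Each of these is monotone or has at most one free variable.
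\end{claimproof}

A member of $\Av(\pi)$ is a union of fewer than $|\pi|$ increasing subsequences $X_i$, which we mark. On $X_i\times X_j$, the order $<_2$ agrees with the relation
\[
\exists x'\in X_i\ \exists y'\in X_j\quad(x\le_1x')\wedge(x'<_2y')\wedge(y'\le_1y),
\]
which is monotone for $<_1$. After copying, order the elements by $<_1$ and then by copy number. The above relations and $\le_1$ lift to monotone relations, so Claim~\ref{cl:qe} applies to the edge formula of any transduction.

Sort the vertices of the output graph by the truth values of the unary formulas given by the claim, and then by the order just defined. With one argument fixed, a monotone relation changes value at most once on each of these boundedly many classes. So every neighborhood is a union of boundedly many intervals. Crespelle and Gambette~\cite{CG} showed that some $n$-vertex cographs have, in every vertex order, a neighborhood requiring $\Omega(\log n)$ intervals. Thus $\Av(\pi)$ does not transduce the cographs, which have twin-width $0$.
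\end{proof}

\section{Further remarks}

The two directions of Theorem~\ref{thm:main} use marks differently. The sparse relation $S_{\mathbf A}$ is canonical once $k$ is fixed, and is defined without marks. The reconstruction in Theorem~\ref{thm:rec} does need them: a checkerboard matrix is tame over the empty set, but parity is not first-order definable in a linear order.

Two questions remain open here. The first is whether $\Av(\pi)$ is universal for some non-monotone $\pi$ of length $4$; this is the gap left by Theorem~\ref{thm:univ}. The second is whether Corollary~\ref{cor:conj} extends to ordered structures with relations of arity greater than two.

\end{document}
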